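# Thermal distribution of second-continuum photons in dense xenon by spectrally shaped two-photon reabsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auxiliary light field can make xenon reabsorb its own Stokes-shifted emission near 172 nm. Bose-Einstein condensation of this radiation requires in addition that absorption and emission obey a Kennard-Stepanov scaling, which has not been established for the scheme. Here we show theoretically how to impose this scaling and what it costs. Within the statistical theory of pressure broadening, and below an explicit gas density, we construct an auxiliary spectrum that makes the stationary photon distribution exactly thermal. The temperature and the spectral range can be prescribed, and cavity loss is included. For an isolated line, no other spectrum achieves this with less intensity. We further prove that at high density the necessary intensity grows exponentially with density for every auxiliary spectrum, and we give the exponent. For a model of the xenon line wing, a thermal range of $5k_BT$ at room temperature is accessible below about 2 bar. A single auxiliary frequency on a van der Waals broadened line is limited to $1.5k_BT$ at any pressure.

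## I. Introduction

Light that is repeatedly absorbed and reemitted acquires a thermal spectrum if the ratio of absorption to emission is a Boltzmann factor. This Kennard-Stepanov relation [1] underlies photon Bose-Einstein condensation in dye-filled microcavities [2]. Dense noble gases have been proposed as the corresponding medium for the vacuum ultraviolet (VUV) [3].

In pure xenon, the absorption at 147 nm lies far from the second excimer continuum at 172 nm. Pressures up to 130 bar do not close the gap, and sufficient overlap is predicted only at about 1000 K and above [4]. Vom Hövel *et al.* [5] showed that an auxiliary field near 500 nm restores reabsorption through the $5p^6\to5p^56p$ two-photon transitions. They measured an absorption coefficient of 0.05 cm⁻¹ at 35 bar and estimated that three to four orders of magnitude more intensity would permit thermalization. However, absorption then ends in the $6p$ manifold, whereas emission starts from the $6s$ excimer. Detailed balance does not connect the two spectra, so stronger reabsorption alone does not yield a thermal distribution.

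A Kennard-Stepanov scaling has since been observed near 147 nm in xenon-krypton mixtures [6]. It extends over about four thermal energies, at spectral temperatures of 140 to 161 K that are set by the medium. In theory, it is known that nonthermal reservoirs with suitably engineered spectra imitate a heat bath [7,8]. The closest work is that of Lebreuilly *et al.* [8], who proposed an exponential distribution of emitter frequencies, with each emitter much narrower than the thermal energy. Thermalization of light by laser-cooled atoms has also been proposed [9], and shaping a pump spectrum to tailor a gain profile is familiar from Brillouin scattering [10].

The present work applies these ideas to lines whose collisional wings extend over many thermal energies. The line shape must then be deconvolved, and the solution must be nonnegative to be a spectrum at all. We solve this problem exactly, prove that the solution has minimal intensity, and derive a converse at high density. We report no new measurements.

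Section II sets up the model and Sec. III constructs the auxiliary spectrum. Section IV treats the limits of the scheme and gives estimates for xenon, and Sec. V concludes.

## II. Theoretical Environment

Frequencies and energies are given in wave numbers, and rates per unit path length. We consider a cavity with finitely many modes in a window $\omega_0\le\omega\le\omega_0+W$, with a nondegenerate lowest mode at $\omega_0$. All other modes are assumed too lossy to reach threshold.

We use the usual weak-coupling rate description [11] and treat the excimers as a uniform reservoir of density $N$. A mode holding $\nu$ photons gains one at the rate $N\sigma(\omega)(\nu+1)$ and loses one at the rate $[\alpha(\omega)+\kappa(\omega)]\nu$. Here $\sigma$ is the stimulated emission cross section, $\alpha$ is the induced absorption, and $\kappa$ collects all other losses.

The stationary distribution of $\nu$ is geometric with ratio $N\sigma/(\alpha+\kappa)$. The photons are therefore in a grand canonical state at temperature $T=1/k_B\beta$ if and only if, for some constant $N_c$,

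$$
\frac{\alpha(\omega)+\kappa(\omega)}{\sigma(\omega)}=N_c\,e^{\beta(\omega-\omega_0)} \tag{1}
$$

at the mode frequencies. The chemical potential is $\mu=\omega_0+\beta^{-1}\ln(N/N_c)$. As pumping brings $N$ toward $N_c$, the occupation of the lowest mode diverges while all others saturate. The relaxation from $6p$ to the excimer enters only through the value of $N$, and $T$ need not equal the gas temperature.

If Eq. (1) fails, light accumulates in whichever mode minimizes $(\alpha+\kappa)/\sigma$. Once $\alpha\gg\kappa$, more auxiliary intensity only rescales this function.

Let $E$ be the unperturbed energy of the $6p[5/2]_2$ level and $\Omega$ an auxiliary frequency. We define

$$
s=\omega_0+W-\omega,\qquad t=\Omega-(E-\omega_0-W).
$$

The window is then $0\le s\le W$, with the lowest mode at $s=W$, and the red detuning from two-photon resonance is $y=s-t$. The auxiliary spectrum is a nonnegative measure $J(dt)$ with total intensity $I$. To lowest order in $I$,

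$$
a(s)\equiv\frac{\alpha(\omega)}{u(\omega)}=\int G(s-t)\,J(dt)=(J*G)(s), \tag{2}
$$

where $G$ is the two-photon line profile and $u$ is a slowly varying prefactor. A single intermediate level at $E_m$ gives $u\propto\omega/(E_m-\omega)^2$. It also gives a nearly constant factor $(E_m-\Omega)^{-2}$, which we include in $J$.

Equation (1) prescribes the target

$$
a(s)=\frac{N_c\,\sigma(\omega)e^{\beta(\omega-\omega_0)}-\kappa(\omega)}{u(\omega)} . \tag{3}
$$

We assume that $a$ is continuously differentiable and choose $N_c$ large enough that $a>0$. Let $b>0$ bound its logarithmic slope,

$$
a'(s)+b\,a(s)\ge0\qquad(0\le s\le W). \tag{4}
$$

For constant $\sigma$, $\kappa$ and $u$, one can take $b=\beta[1+\kappa/\alpha(\omega_0)]$.

The xenon $6p$ lines have steep blue edges at the atomic frequencies and long red wings [5,12]. We describe them by the statistical theory of pressure broadening [13], in which independently placed neighbors cause additive red shifts. Let $k(y)\,dy/y$ be the mean number of neighbors causing a shift in $dy$. This *wing function* $k$ is proportional to the gas density $n$.

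A single line has the profile $G=Sg$ with strength $S\propto n$. Its shape $g=P[k]$ is the probability distribution of the total shift $X$. Poisson statistics gives

$$
\langle e^{-\lambda X}\rangle=\exp\Big[-\int_0^\infty(1-e^{-\lambda y})\,k(y)\,\frac{dy}{y}\Big]. \tag{5}
$$

Equation (5) defines a distribution $P[k]$ on $[0,\infty)$ for every $k\ge0$ for which the integral converges. No particular interatomic potential is assumed.

These distributions are infinitely divisible and have four standard properties [14], each of which follows from Eq. (5):

- **(P1)** $P[k_1+k_2]=P[k_1]*P[k_2]$.
- **(P2)** $P[e^{-by}]$ has the density $be^{-by}$, since the integral in Eq. (5) is then $\ln(1+\lambda/b)$.
- **(P3)** Multiplying $P[k]$ by $e^{cy}$ and normalizing, where possible, gives $P[e^{cy}k]$.
- **(P4)** $\langle Xf(X)\rangle=\int k(y)\langle f(X+y)\rangle\,dy$ for $f\ge0$. This follows by differentiating Eq. (5) and using the uniqueness of Laplace transforms. In particular, $X$ has mean $\int k\,dy$ and variance $\int yk\,dy$.

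## III. Kennard-Stepanov Scaling from a Shaped Auxiliary Field

By (P2), the Boltzmann factor is itself a statistical line shape. If the gas supplies only part of its wing function, the auxiliary field can supply the rest. The condition for this is

$$
k(y)\le e^{-by}\qquad(0<y\le W), \tag{6}
$$

which is an upper limit on the gas density. Write $k=k_<+k_>$ for the parts with $y\le W$ and $y>W$, and define

$$
p=P[e^{-by}-k_<],\qquad \Lambda=\int_W^\infty k(y)\,\frac{dy}{y}.
$$

For a continuously differentiable function $f$ on the window, let

$$
m_f=f(0)\,\delta_0+(f'+bf)\,ds,\qquad
\mathcal Tf=\frac{e^{\Lambda}}{bS}\,(m_f*p)\Big|_{[0,W)}, \tag{7}
$$

where $\delta_0$ is the unit point mass at zero.

**Result 1.** *Assume Eqs. (4) and (6). Then $J_0=\mathcal Ta$ is a nonnegative spectrum and $S\,J_0*g=a$ on the window. For the target (3), the relation (1) thus holds exactly. The intensity $I_0$ of this spectrum obeys*

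$$
\int_0^Wa\,ds\;\le\;SI_0\;\le\;e^{\Lambda}\Big[\int_0^Wa\,ds+\frac{a(W)}{b}\Big]. \tag{8}
$$

*If also $k\le1$ for $y>W$, then every nonnegative spectrum $J$ on the real line with $S\,J*g\ge a$ on the window has $I\ge I_0$.*

*Proof.* By (P1) and (P2), $p*P[k_<]$ has the density $be^{-bs}$. The remaining factor $P[k_>]$ has weight $e^{-\Lambda}$ at zero and all its other weight beyond $W$. Hence

$$
p*g=e^{-\Lambda}\,be^{-bs}\quad\text{on }[0,W].
$$

Integration by parts gives

$$
\int_{[0,s]}e^{-b(s-x)}\,m_f(dx)=f(s).
$$

Since $g$ vanishes at negative detuning, the restriction to $[0,W)$ in Eq. (7) does not affect the window. Therefore

$$
S\,(\mathcal Tf)*g=f\quad\text{on the window} \tag{9}
$$

for every $f$.

For $f=a$, the measure $m_a$ is nonnegative by Eq. (4) and has total weight $a(W)+b\int a\,ds$. This proves $J_0\ge0$ and the upper bound in Eq. (8). The lower bound holds because $SJ_0*g$ has total area $SI_0$.

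To prove optimality, note that now $k\le1$ everywhere. We can thus define the nonnegative measure

$$
U=\frac{e^{by}\,P[e^{-by}(1-k)]}{b\,\langle e^{-bX}\rangle}.
$$

By (P1) and (P2), $P[e^{-by}(1-k)]*P[e^{-by}k]$ has the density $be^{-bs}$. Multiplying by $e^{bs}$ and using (P3) shows that $U*g$ is the unit step function. Such complementary kernels go back to Sonine [15].

Any competing spectrum satisfies $J*g\ge J_0*g$ on $(-\infty,W)$. On the window this is the hypothesis, and for $s<0$ the right side vanishes. Convolution with $U$ preserves the inequality, because $U$ is nonnegative and supported on $[0,\infty)$. We obtain

$$
J\big((-\infty,s]\big)\ge J_0\big((-\infty,s]\big) \tag{10}
$$

for almost all $s<W$. Letting $s\to W$ gives $I\ge I_0$. ∎

By Eq. (10), $J_0$ also minimizes the intensity with any positive weight that decreases with $\Omega$. Optimality is therefore unaffected by the factor $(E_m-\Omega)^{-2}$ included in $J$.

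As an example, take $a\propto e^{-bs}$ and $k=k_0e^{-by}$ with $0<k_0<1$. This line has an rms width of $\sqrt{k_0}/b$, comparable to the thermal energy. Equation (7) gives $J_0\propto t^{-k_0}e^{-bt}$. The purely exponential spectrum suited to narrow lines would instead produce the nonthermal absorption $s^{k_0}e^{-bs}$.

Xenon has two further $6p$ two-photon lines, 1093 and 1999 cm⁻¹ above $E$ [5]. For $W<1093$ cm⁻¹ only their wings contribute, and these can be compensated exactly.

**Result 2.** *Let $G=Sg+r$, with $r$ continuously differentiable on $[-W,W]$. Assume Eq. (6) and strict inequality in Eq. (4), and suppose that*

$$
q\equiv\max\Big\{\frac{(|r|*J_0)(0)}{a(0)},\ \max_{0\le s\le W}\frac{(|r'+br|*J_0)(s)}{a'(s)+ba(s)}\Big\}\le\frac12 .
$$

*Then there is a spectrum $J$ with $0\le J\le J_0/(1-q)$ and $J*G=a$ on the window.*

*Proof.* Equip the continuously differentiable functions on $[0,W]$ with the complete norm

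$$
\|f\|=\max\Big\{\frac{|f(0)|}{a(0)},\ \max_s\frac{|f'+bf|}{a'+ba}\Big\}.
$$

Then $\|a\|=1$, and Eq. (7) gives $|\mathcal Tf|\le\|f\|J_0$. The linear map $Kf=r*\mathcal Tf$ therefore has norm at most $q$.

The series $f=\sum_{j\ge0}(-K)^ja$ converges and solves $f+Kf=a$, with $\|f-a\|\le q/(1-q)\le1$. The spectrum $J=\mathcal Tf$ obeys $|J-J_0|\le qJ_0/(1-q)$, which gives both bounds on $J$. By Eq. (9), $J*G=f+Kf=a$. ∎

It remains to treat the line center. There the statistical theory gives way to impact broadening, and Eq. (6) can fail because of the many distant neighbors. We remove shifts below a small value $y_1$ from $k$ and write the true profile as

$$
G=\rho*(Sg+r)+R .
$$

Here the core $\rho$ is a probability distribution on $[-d,d]$, and $R$ is the remainder. For $d\le s\le W-d$, the spectrum constructed above produces the absorption $\rho*a+R*J$.

The second term and its derivative are bounded by $I\sup|R|$ and $I\sup|R'|$. The logarithmic derivative of the first term is a weighted average of $a'/a$ over $[s-d,s+d]$, so

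$$
\big|(\ln\rho*a)'-(\ln a)'\big|\le d\,\max|(\ln a)''| . \tag{11}
$$

For an exponential target, the core thus changes only the overall strength. It suffices to make the design window wider than the cavity window by $d$ on each side.

The removed shifts leave little weight outside the core. Let $Y$ be their sum and $\bar y<d$ its mean. Applying Markov's inequality to $e^{\lambda Y}$ with $e^{\lambda y_1}=d/\bar y$ gives

$$
\Pr(Y>d)\le(e\bar y/d)^{d/y_1}. \tag{12}
$$

## IV. Probing the Limits of Stokes Shift Compensation

We first consider a single auxiliary frequency, as used in Ref. [5]. The absorption is then a shifted copy of the line. For van der Waals shifts, $k=\sqrt{y_0/y}$ with $y_0\propto n^2$, and Eq. (5) gives Margenau's profile [13],

$$
g(y)=\sqrt{y_0}\;y^{-3/2}e^{-\pi y_0/y},\qquad
-\frac{g'}{g}=\frac{3}{2y}-\frac{\pi y_0}{y^2}<\frac{3}{2y}. \tag{13}
$$

The window must lie at $y>0$, so its red end has $y>W$. A logarithmic slope of at least $b$ throughout the window therefore requires $bW<3/2$, at any pressure, detuning and intensity. For $b\approx\beta$, this limits the range to $1.5k_BT$. Even within that range the slope is not constant.

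One might expect that shaping, combined with a higher pressure, would reduce the required intensity, since $S\propto n$. The next result shows that the opposite eventually occurs.

**Result 3.** *Let $G=H*P[h]$, where $H\ge0$ is bounded and the wing function $h$ vanishes beyond $W$. Suppose that some nonnegative spectrum produces an absorption with*

$$
a(W-y)\ge(1-\epsilon)\,e^{by}a(W)>0\qquad(0<y\le W). \tag{14}
$$

*Then its intensity satisfies*

$$
I\ge\frac{a(W)}{\sup H}\,e^{D-\epsilon bM}, \tag{15}
$$

*where*

$$
M=\int_0^We^{by}h\,dy,\qquad
D=\int_0^W\big[(by-1)e^{by}+1\big]\,h\,\frac{dy}{y}.
$$

By (P1), the factor $P[h]$ can be split off any line with $k\ge h$, and off an entire multiplet if each of its lines has $k\ge h$. The integrand of $D$ is nonnegative, and $D\propto n$ for $h\propto n$.

*Proof.* Let $X$ have the distribution $P[h]$ and put $F=J*H$. Then $0\le F\le I\sup H$ and $a(s)=\langle F(s-X)\rangle$. By (P4) and Eq. (14),

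$$
\langle XF(W-X)\rangle=\int_0^Wh(y)\,a(W-y)\,dy\ge(1-\epsilon)M\,a(W).
$$

Jensen's inequality with the normalized weight $F(W-X)/a(W)$ now gives

$$
I\sup H\,\langle e^{bX}\rangle\ge\langle F(W-X)e^{bX}\rangle\ge a(W)\,e^{(1-\epsilon)bM}.
$$

Equation (5) at $\lambda=-b$ yields $\langle e^{bX}\rangle=e^{bM-D}$, which proves Eq. (15). ∎

The exponent $D$ cannot be improved in general. To see this, take $G=S\rho*P[k]$ with $k$ vanishing beyond $W$ and a fixed bounded core density $\rho$ on $[-d,d]$, so that $h=k$. We use the exponential tilting known from Cramér's theorem [16]. Choose

$$
J(dt)=Ce^{-bt}dt\quad(t\ge-L),\qquad L=M+d+\sqrt{V/\epsilon},
$$

with $V=\int ye^{by}k\,dy$. If $Z$ denotes the total shift including the core, then

$$
a(s)=SC\,\langle e^{bZ}\rangle\,e^{-bs}\,{\Pr}_b(Z\le s+L),
$$

where $\Pr_b$ is the distribution reweighted by $e^{bZ}$.

Under $\Pr_b$, the wing shift has mean $M$ and variance $V$, by (P3) and (P4). Chebyshev's inequality places the last factor between $1-\epsilon$ and $1$ for $s\ge0$. The absorption is thus exponential to relative accuracy $\epsilon$, and Eq. (14) holds. Using $I=Ce^{bL}/b$ and $\langle e^{bZ}\rangle\ge e^{bM-D-bd}$, we find

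$$
I\le\frac{a(W)}{(1-\epsilon)\,bS}\exp\Big[D+b\sqrt{V/\epsilon}+b(W+2d)\Big]. \tag{16}
$$

The quantities $S$, $M$, $V$ and $D$ are all proportional to $n$. For a tolerance $\epsilon\propto n^{-1/3}$ and fixed $a(W)$, Eqs. (15) and (16) together give

$$
\ln I_{\min}=D+O(n^{2/3}). \tag{17}
$$

The minimal intensity thus falls as $1/n$ at low density, by Eq. (8), and rises exponentially at high density.

We finally estimate these scales for a single xenon line. The following numbers rest on a model wing and are illustrative, while Results 1 to 3 do not depend on that model.

We take neighbors at distances $x>x_0=4.3$ Å, the position of the ground-state potential minimum [5], each causing a shift $y_m(x_0/x)^6$. With $v=4\pi x_0^3/3$,

$$
k(y)=\tfrac12\,nv\sqrt{y_m/y}\qquad(y\le y_m).
$$

For an ideal gas at 300 K, $nv=8.0\times10^{-3}$ per bar. Identifying the mean shift $nvy_m$ with the measured pressure shift of 8.5 cm⁻¹/bar [5] gives $y_m\approx1060$ cm⁻¹.

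We use an exponential target with $b=\beta$, which is appropriate for $\alpha\gg\kappa$ near the emission maximum. Since $\ln k+by$ is convex, Eq. (6) need only be checked at $y_1$ and at $W$. The condition at $W$ gives the pressures below, and $y_1=2$ cm⁻¹ suffices in every case.

| Photon temperature | $W/k_BT$ | $W$ (cm⁻¹) | Highest pressure allowed by Eq. (6) |
|---|---|---|---|
| 300 K | 3 | 626 | 9.5 bar |
| 300 K | 5 | 1043 | 1.7 bar |
| 150 K | 3 | 313 | 6.7 bar |
| 150 K | 5 | 521 | 1.2 bar |

All of these pressures are high enough for emission on the second continuum [5]. For the first row and a cutoff at 172 nm, the auxiliary spectrum extends from about 500 to 517 nm.

The core corrections are small. With $d=30$ cm⁻¹ and $\bar y<3.6$ cm⁻¹, Eq. (12) gives a weight below $10^{-7}$. A Gaussian emission band with the measured width of 13.3 nm [4] gives $|(\ln a)''|\approx3\times10^{-7}$ cm². The slope error in Eq. (11) is then about 0.2% of $\beta$ at 300 K.

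For an exponential target, Eq. (8) reads $SI_0\le e^\Lambda a(0)k_BT$, with $\Lambda\le0.1$ throughout the table. A single frequency at 35 bar reaches the same peak absorption $a(0)$ when $SI=a(0)w$, where $w$ is the ratio of line area to line height. In the first row, $S$ is about five times smaller than at 35 bar. Assuming $w$ between 300 and 1000 cm⁻¹, the shaped field needs about one to four times the intensity of the unshaped one at equal peak absorption.

For the converse, put $h=k$ on $(0,W]$. Termwise integration gives

$$
D=k(W)\sum_{j\ge2}\frac{j-1}{j-1/2}\,\frac{(bW)^j}{j!}.
$$

For the second row, but at 35 bar, this is $D\approx17.4$.

To obtain a bounded $H$, we use $h=0.9k$ and leave a tenth of the wing in $H$. The maximum of the profile (13) is $0.074/y_0$, and $y_0\approx0.21$ cm⁻¹ for this tenth. The cutoff at $y_m$ raises the maximum by at most a factor $e^{0.1nv}$, so $\sup H\le S\times0.37$ cm. Equation (15) with $\epsilon=0$ then gives

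$$
SI/a(W)\gtrsim1.7\times10^7\ \text{cm}^{-1},
$$

compared with $3.1\times10^4$ cm⁻¹ from Eq. (8) at 1.7 bar. Although the line is 21 times stronger at 35 bar in this model, every spectrum needs over 20 times more intensity there.

## V. Conclusions

We have shown that the reabsorption observed in Ref. [5] can be given an exact Kennard-Stepanov form. The auxiliary spectrum of Eq. (7) yields a Bose-Einstein distribution at a chosen temperature, with condensation in the lowest cavity mode. It accounts for the emission profile and cavity loss, has minimal intensity for an isolated line, and can be corrected exactly for neighboring lines. At high density the required intensity grows exponentially for every spectrum. The model estimates accordingly favor pressures of a few bar.

The thermal state is a driven one, since each reabsorption consumes an auxiliary photon. The results assume a stationary excimer reservoir and independent perturbers, so they do not extend to the supercritical fluid. They also do not remove the need for intensities well above the roughly $10^7$ W/cm² implied by the pulse parameters of Ref. [5]. Ionization, gas heating and absorption of the auxiliary light by excimers at such intensities are not treated here.

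A first test needs no cavity. The wing function can be obtained from an excitation spectrum at a few bar through (P4), which reads $yg=k*g$. Equation (7) then fixes the auxiliary spectrum, and the predicted exponential absorption edge can be measured in single-pass transmission.
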